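\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{tikz}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf A Short Hardness Proof for Schelling Games on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elkind, Gan, Igarashi, Suksompong and Voudouris proved that equilibrium existence in Schelling games with $k\ge 2$ types is NP-complete, even when the strategic agents all share one type. We give a short proof of this theorem. The reduction replaces every edge of a graph by parallel paths of length two, and an assignment is then an equilibrium exactly when its empty nodes form an independent set of that graph. The same argument gives hardness for planar bipartite topologies and for games with a single stubborn agent, as well as W[1]-hardness with respect to the number of empty nodes.
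\end{abstract}

\section{Introduction}\label{sec:intro}
Chicago has white, Black and Hispanic populations of similar size, yet many of its neighborhoods are dominated by just one of these groups. \citet{S71} showed how such patterns can arise from the moves of individual residents who care about who lives next to them. \citet{CLM18} studied this process as a game on a graph. In the version due to \citet{EGISV19}, \emph{stubborn} agents never move, while \emph{strategic} agents jump to empty nodes whenever this raises the share of their own type among their neighbors.

These games need not have an equilibrium. The main complexity result of \citet[Theorem~4.1]{EGISV19} is that recognizing the games that do is NP-complete for every number of types $k\ge2$, even when all strategic agents have the same type. Their reduction from {\sc Clique} uses three components. The first contains the input graph, and the second lures the agents away from it unless they form a clique of the required size $s$. The third, which has $121$ stubborn agents, keeps the two leftover agents moving forever. The components are tuned to one another through the chain of utilities
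$$
\frac13<\frac{41}{121}<\frac{42}{122}<\frac5{12}<\frac12<\frac12+\frac1{4s}<\frac12+\frac1{4s-6}.
$$
The proof first determines how the agents spread over the components, and then examines each configuration of the third one.

\subsection{Our contribution}
We prove the same theorem by encoding a solution in the \emph{empty} nodes instead of the occupied ones. The topology is the input graph with each edge replaced by parallel paths of length two. There is no component that lures agents away and no separate gadget without an equilibrium. The analysis involves one utility value other than $0$ and $1$, considers two deviations, and treats all $k\ge 2$ at once. The only result it imports is the NP-hardness of {\sc Independent Set}.

Section~\ref{sec:model} recalls the definitions, and Section~\ref{sec:complexity} contains the entire proof. In Section~\ref{sec:extensions} we read off three stronger statements from it.

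\subsection{Other related work}
\citet{AEGISV21} give an extended journal treatment of these games, which also covers swaps. \citet{KBFN22} show that equilibrium existence remains NP-hard when all agents are strategic; their proof for jump games is a reduction from the problem with stubborn agents. \citet{DEG22} study the parameterized complexity of welfare objectives.

Several ingredients of our proof have precedents. The two deviations that we use both occur in the example of \citet[Theorem~3.2]{EGISV19} of a tree with one empty node and no equilibrium. \citet{NSV25} reduce from {\sc Independent Set} to prove hardness for agents who seek diversity; they place \emph{agents} on the independent set and retain a separate gadget without an equilibrium. For single-peaked utilities, \citet{FLMS23} construct equilibria whose empty nodes lie in an independent set, which yields sufficient conditions for existence. In the games built here, independence of the empty nodes is necessary as well as sufficient. Finally, subdividing and duplicating edges are standard operations in hardness proofs.

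\section{The Model}\label{sec:model}
We use the model of \citet{EGISV19}. A \emph{$k$-typed Schelling game} has $n$ agents, divided into \emph{types} $T_1,\dots,T_k$, and an undirected graph $G$ with more than $n$ nodes, called the \emph{topology}. Two distinct agents are \emph{friends} if they have the same type and \emph{enemies} otherwise. Every agent is either \emph{strategic} or \emph{stubborn}, and the game prescribes a distinct node for each stubborn agent.

An \emph{assignment} puts the agents on distinct nodes, with the stubborn agents on their prescribed nodes. The remaining nodes are \emph{empty}. A strategic agent who is adjacent to $f$ friends and $e$ enemies has \emph{utility} $f/(f+e)$ if $f>0$, and utility $0$ if $f=0$. An assignment is an \emph{equilibrium} if no strategic agent can strictly increase her utility by jumping to an empty node while everyone else stays in place.

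\section{Computational Complexity}\label{sec:complexity}
The {\sc Independent Set} problem asks whether a graph $H=(X,Y)$ has $s$ pairwise non-adjacent vertices. It is {\sc Clique} in the complement graph, and hence NP-hard \citep{K72}.

\begin{theorem}[\citealp{EGISV19}]\label{thm:main}
Fix any $k\ge 2$. Deciding whether a $k$-typed Schelling game has an equilibrium is {\em NP}-complete, and remains so for games whose strategic agents are all of one type.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  vtx/.style={circle,draw,minimum size=6mm,inner sep=0pt},
  free/.style={circle,draw,minimum size=3mm,inner sep=0pt},
  stub/.style={rectangle,fill,minimum size=3mm,inner sep=0pt}]
\node[vtx] (a) at (0,0) {$x$};
\node[vtx] (b) at (2,0) {$y$};
\draw (a)--(b);
\node at (3.5,0) {$\longmapsto$};
\node[vtx] (x) at (5,0) {$x$};
\node[vtx] (y) at (9,0) {$y$};
\node[free] (m1) at (7,0.9) {};
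\node[free] (m2) at (7,0.3) {};
\node[free] (m3) at (7,-0.3) {};
\node[stub] (m4) at (7,-0.9) {};
\foreach \i in {1,2,3,4} {\draw (x)--(m\i); \draw (m\i)--(y);}
\end{tikzpicture}
\caption{The replacement of an edge for $k=2$ and $s=3$. The small circles are free midpoints, and the square holds a stubborn agent.}
\label{fig:edge}
\end{figure}

\begin{proof}
The problem is in NP, since an assignment can be checked by trying every possible jump.

For hardness, take an instance $H=(X,Y)$, $s$ of {\sc Independent Set}. We may assume that $H$ has no isolated vertices and that $2\le s\le |X|-2$. Indeed, the instance is trivial unless $2\le s\le|X|$, and in that case adding two vertices adjacent to all others does not change the answer. We construct the following game (see Figure~\ref{fig:edge}).
\begin{itemize}
\item The topology is obtained by replacing each edge of $H$ with $s+k-1$ paths of length two between its ends. We call the new nodes the \emph{midpoints} of that edge, and reserve the word \emph{vertex} for the nodes in $X$.
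\item On each edge, $k-1$ midpoints hold stubborn agents, one of each type $T_2,\dots,T_k$. The other $s$ midpoints are called \emph{free}.
\item There are $|X|+s|Y|-s$ strategic agents, all of type $T_1$. Thus, an assignment leaves exactly $s$ nodes empty, and these can be any $s$ of the vertices and free midpoints.
\end{itemize}
Let $\theta=\frac{s}{s+k-1}<1$. In every assignment, the utility of a strategic agent is as follows.
\begin{itemize}
\item[(a)] At a free midpoint, it is $1$ if some end of the edge is occupied, and $0$ otherwise.
\item[(b)] At a vertex, it is at most $\theta$, with equality if no adjacent node is empty.
\end{itemize}
Here (a) holds because only agents of type $T_1$ occupy vertices, and (b) holds because an agent at a vertex of degree $d\ge1$ in $H$ is adjacent to exactly $(k-1)d$ enemies and to $sd$ free midpoints.

The construction takes polynomial time, so it suffices to show that \emph{an assignment is an equilibrium if and only if its $s$ empty nodes form an independent set of $H$}.

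Suppose that they do. Then every edge has an occupied end and no midpoint is empty, so every strategic agent has utility $1$ or $\theta$. Any jump leads to a vertex, and so yields at most $\theta$. Hence the assignment is an equilibrium.

Conversely, consider an equilibrium.
\begin{description}
\item[Every edge of $H$ has an occupied end.]
If both ends of an edge are empty, then only $s-2$ other nodes are empty, so at least two of its $s$ free midpoints are occupied. The agents there have utility $0$ by (a). By jumping to an end of the edge, one of them becomes adjacent to another and obtains positive utility, a contradiction.

\item[No midpoint is empty.]
By the previous step, an empty midpoint is adjacent to an occupied vertex $x$. At least $|X|-s\ge2$ vertices are occupied, so there is an agent at a vertex other than $x$. Her utility is less than $1$ by (b), and jumping to the empty midpoint raises it to $1$ by (a), a contradiction.
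\end{description}
Thus the empty nodes are vertices, and no two of them are adjacent in $H$.
\end{proof}

\section{Variants and Extensions}\label{sec:extensions}
The reduction also gives hardness under further restrictions. For the first two we use a theorem of \citet{M01}: minimum vertex cover, and hence {\sc Independent Set}, is NP-hard on $2$-connected cubic planar graphs. A cubic graph has no isolated vertices, and each of its independent sets omits at least three vertices. So, once trivial instances are discarded, the assumptions in the proof of Theorem~\ref{thm:main} hold without adding any vertices.

\subsection{Schelling games with planar topologies}
Planarity is a natural assumption when the nodes represent plots of land.

\begin{corollary}
Theorem~\ref{thm:main} holds even if the topology is connected, planar and bipartite.
\end{corollary}

\begin{proof}
Apply the reduction to a connected cubic planar graph $H$. Replacing edges by parallel paths preserves connectivity and planarity, and every edge of the topology joins a vertex to a midpoint.
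\end{proof}

\subsection{Schelling games with few stubborn agents}
\citet[Theorem~4.2]{EGISV19} show that one stubborn agent suffices to make welfare maximization hard when the strategic agents share a type. The same is true of equilibrium existence.

\begin{corollary}
Theorem~\ref{thm:main} holds even if all agents of type $T_1$ are strategic and every other type consists of one stubborn agent. In particular, for $k=2$ a single stubborn agent suffices.
\end{corollary}

\begin{proof}
Apply the reduction to a cubic graph $H$. For each $j=2,\dots,k$, replace all the midpoints that hold agents of type $T_j$ by one node, which is adjacent to every vertex and holds one stubborn agent of type $T_j$. The vertices, the free midpoints and the strategic agents are unchanged, and so is property~(a). Every vertex is now adjacent to $k-1$ stubborn agents and $3s$ free midpoints, so (b) holds with $\theta=\frac{3s}{3s+k-1}<1$. The rest of the proof applies verbatim.
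\end{proof}

The number $k-1$ cannot be lowered if all $k$ types are non-empty and the strategic agents share one type.

\subsection{Schelling games with few empty nodes}
If the strategic agents share a type, then the set of empty nodes determines an assignment up to renaming these agents. With $s$ empty nodes, we can therefore decide equilibrium existence by checking at most $(n+s)^s$ assignments. A fixed-parameter algorithm, however, is unlikely to exist.

\begin{corollary}
For every $k\ge2$, equilibrium existence in $k$-typed Schelling games is {\em W[1]}-hard with respect to the number of empty nodes, even if the strategic agents are all of one type.
\end{corollary}

\begin{proof}
{\sc Independent Set} is W[1]-hard with respect to $s$ \citep{DF95}, and the game in the proof of Theorem~\ref{thm:main} has exactly $s$ empty nodes.
\end{proof}

This complements the reduction of \citet{EGISV19}, in which $s$ is the number of strategic agents.

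\section{Conclusions}
We have shown that one edge replacement turns the independent sets of size $s$ in a graph into the equilibria of a Schelling game. Our argument relies on stubborn agents to keep the utility at every vertex below $1$, and on degrees that grow with $s$. It would be interesting to know whether reasoning about the empty nodes gives an equally short proof for topologies of bounded degree, or for the theorem of \citet{KBFN22} on games without stubborn agents.

\end{document}
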